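\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rk}[prop]{Remark}
\numberwithin{equation}{section}

\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\square$}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Prob{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\D{\mathcal{D}}
\def\Gr{\mathcal{G}}
\def\G{\Gamma}
\def\la{\lambda}

\title{A short proof that statistical solutions\\ are Markovian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Summary.} Le Jan and Raimond proved that the Wiener chaos
series attached to an S.D.E.\ with rough coefficients, on a local Dirichlet
space, defines a cocycle of random Markovian operators. We give a short proof
of their theorem in its original generality. Positivity comes from the cocycle
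property and one second order Taylor expansion. We use neither the underlying
diffusion, nor It\^o's formula, nor Girsanov's formula.

\bigskip
\noindent{\bf Keywords:} Stochastic flow, statistical solution, Wiener chaos,
Dirichlet form, Markovian operator, maximum principle.

\medskip
\noindent{\bf AMS subject classifications:} 60H10, 60H15, 31C25.

\section*{Introduction.}

An S.D.E.\ driven by a rough Brownian vector field need not have a strong
solution, but the chaos expansion of Krylov and Veretennikov \cite{kv} can
still be written down. The main theorem of Le Jan and Raimond
\cite[Theorem 3.2]{lr} says that its sum $S_t$, the statistical solution, is a
cocycle of Markovian operators, and that it is characterized by a linear
equation. The difficulty is positivity, which the partial sums do not have.

The proof in \cite{lr} represents $S_t$ as a conditional expectation. It
starts from the Hunt process of the Dirichlet form, constructs martingale
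additive functionals representing the vector fields, completes them into a
Wiener process with an independent noise and a matrix square root, and
identifies the resulting filter with $S_t$. According to \cite{lr}, the note
\cite{note} contains a more concise argument, based on Wiener exponentials and
Girsanov's formula; we know that argument only through this description.

The proof below stays in $L^2$. Multiply the $n$-th chaos by $\la^n$, with
$\la<1$, and call the sum $U_t$. The It\^o isometry shows that $U_tf$ has
finite energy at almost every time. If $v$ has finite energy, $U_hv-v$ is
Gaussian up to an error $o(\sqrt h)$. For convex $\phi$, Taylor's formula then
shows that $\Ex\int\phi(U_hv)\,dm$ has a nonpositive derivative at $h=0$. The
cocycle property carries this to all times. It remains to let $\la$ tend to
$1$ and to choose a $\phi$ which vanishes on a half-line.

Several ingredients are borrowed. The recurrence defining $S_t$ and the use of
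the chaos decomposition for uniqueness come from \cite{lr}. Solving for one
chaos at a time is also the method of \cite{lot,mau}. The damping by $\la$
occurs in \cite[Section 9.2]{lr} for another purpose, and as a viscous
approximation in \cite[Theorem 4.1]{lot} and \cite{dgp}, where the damped
solution is seen to have finite energy. Convex functionals vanishing on a
half-line are the classical tool for the maximum principle for S.P.D.E.'s; see
Krylov \cite{kr} and, for a comparison theorem on Dirichlet spaces, Denis
\cite{de}. These two works are the closest to ours. To follow them, one would
reverse time, identify the damped series with the solution of an S.P.D.E., and
establish an It\^o formula for processes whose drift is not in $L^2$, which is
the substantial part of \cite{kr}. Our contribution is to replace these steps
by a computation at time $0$ with a deterministic initial function (Lemma
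\ref{taylor}). Its remainder is estimated as in Lindeberg's proof of the
central limit theorem, and it is integrated in time as in Dynkin's formula.

The equations and the uniqueness statement also get short proofs, without the
Riemann sum estimates of \cite{lr} (see also \cite[Proposition 3.1]{three}),
and uniqueness no longer requires the cocycle property. We do not treat the
other results of \cite{lr}, such as the construction of a weak solution or the
phase transitions of Sobolev flows.

\section{Dirichlet forms and random operators.}

The hypotheses are those of \cite{lr}. We fix a locally compact separable
metric space $X$, a Radon measure $m$ with full support, and a regular, local,
conservative symmetric Dirichlet form $(\E,\F)$ on $L^2(m)$. Its semigroup is
$P_t$ and its generator is $A$. It has a carr\'e du champ $\G$, normalized by
$\int\G(f,f)\,dm=2\E(f,f)$. We write $\E(f)$ for $\E(f,f)$, and set
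$\E(f)=\infty$ if $f\notin\F$. We also fix a separable Hilbert space $H$ with
orthonormal basis $(e_k)$, and a linear map $D:\F\to L^2(m)\otimes H$ such that
\begin{equation}\label{dom}
|Df|_H^2\leq\G(f,f)\qquad m\hbox{-a.e.}
\end{equation}
Tensor products are Hilbertian. The symbol $\|\cdot\|$ always denotes the
$L^2$ norm in all the variables present, including $\omega$. Thus
$\|Df\|^2\le 2\E(f)$.

For $h>0$, let $\E_h(f,g)=h^{-1}\langle f,g-P_hg\rangle$, a nonnegative
symmetric form on $L^2(m)$. By the spectral theorem, for every $f\in L^2(m)$,
$\E_h(f)$ increases to $\E(f)$ as $h\downarrow0$, and
\begin{equation}\label{energy}
\int_0^t\|DP_sf\|^2\,ds\leq 2\int_0^t\E(P_sf)\,ds
=\|f\|^2-\|P_tf\|^2=2t\,\E_{2t}(f).
\end{equation}
Likewise, for $v\in\F$ and $h\downarrow 0$,
\begin{equation}\label{small}
\E(P_hv-v)\to0,\qquad
\|P_hv-v\|^2=2h\big(\E_h(v)-\E_{2h}(v)\big)=o(h).
\end{equation}

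The form has no jump part and no killing part, so the classical chain rule
holds (\cite[Chapter I, Section 6]{bh}, \cite[Theorem 3.2.2]{fot}): if
$\psi\in C^1(\R)$, $\psi(0)=0$, $|\psi'|\le1$ and $v\in\F$, then
$\psi(v)\in\F$ and
\begin{equation}\label{chain}
\E(\psi(v))\le\E(v),\qquad
\E(\psi(v),v)=\frac12\int\psi'(v)\,\G(v,v)\,dm .
\end{equation}

Let $(W^k)$ be independent Brownian motions, realized on their canonical space
$(\Omega,\Prob)$. We denote their filtration by $\Gr_t$ and the shift by
$\theta_t$, so that $W^k_s\circ\theta_t=W^k_{t+s}-W^k_t$. For an adapted square
integrable process $F_s$ with values in $L^2(m)\otimes H$, put
$\int F_s\,dW_s=\sum_k\int\langle F_s,e_k\rangle_H\,dW^k_s$. We need the It\^o
isometry and the chaos decomposition: the projections $\Pi_n$ on the Wiener
chaoses sum to the identity, and, with $\Pi_{-1}=0$,
\begin{equation}\label{chaos}
\Big\|\int_0^tF_s\,dW_s\Big\|^2=\int_0^t\|F_s\|^2ds,\qquad
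\Pi_n\int_0^tF_s\,dW_s=\int_0^t\Pi_{n-1}F_s\,dW_s .
\end{equation}

A {\em random operator} is a bounded linear map
$T:L^2(m)\to L^2(m\otimes\Prob)$. It is a {\em contraction} if its norm is at
most $1$. It is {\em Markovian} if $Tf\ge0$ a.e.\ for every $f\geq0$, and
$Tg_n\uparrow1$ a.e.\ whenever $g_n\in L^2(m)$ and $0\le g_n\uparrow1$. A
family $(T_t)_{t\ge0}$ is {\em adapted} if, for each $f$, the map
$t\mapsto T_tf$ is measurable and $T_tf$ is $\Gr_t$-measurable.

For a separable Hilbert space $K$, the operator $T\otimes I_K$ has the norm of
$T$, and we denote it by $T$ again. Strong convergence of contractions is
preserved by this extension. Taking $K=H$ defines $TDf$. If $T$ is
$\Gr_t$-measurable and $V\in L^2(m\otimes\Prob)$, taking
$K=L^2(\sigma(W\circ\theta_t))$ defines $T(V\circ\theta_t)$. In other words,
$T$ is applied with the increments after time $t$ frozen; they are independent
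of $\Gr_t$. This is the meaning of the product in a) below.

\section{The chaos series and its equations.}

\begin{prop}\label{picard}
The formulas $S^0_t=P_t$ and
\begin{equation}\label{rec}
S^{n+1}_tf=P_tf+\int_0^tS^n_sDP_{t-s}f\,dW_s
\end{equation}
define adapted families of contractions, and
\begin{equation}\label{mod}
\|S^n_{t+h}f-S^n_tf\|^2\le 2\langle f,f-P_hf\rangle=2h\,\E_h(f).
\end{equation}
\end{prop}

\pf Suppose that $S^n$ is an adapted family of contractions. By
(\ref{energy}), the integral in (\ref{rec}) exists and has squared norm at
most $\|f\|^2-\|P_tf\|^2$. It is centered, so $S^{n+1}_t$ is a contraction.
Next,
$$S^{n+1}_{t+h}f-S^{n+1}_tf
=S^{n+1}_t(P_hf-f)+\int_t^{t+h}S^n_sDP_{t+h-s}f\,dW_s .$$
The two terms are orthogonal, so the squared norm of their sum is at most
$\|P_hf-f\|^2+\|f\|^2-\|P_hf\|^2=2\langle f,f-P_hf\rangle$. This proves
(\ref{mod}), and with it measurability in $t$. For $n=0$ the same bound holds,
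the integral being absent. \qed

\begin{theo}[Le Jan and Raimond]\label{main}
For $t\ge0$ and $f\in L^2(m)$, the sequence $S^n_tf$ converges in
$L^2(m\otimes\Prob)$, and also in $L^2(\Prob)$ at $m$-almost every point. The
limit defines an adapted family $(S_t)$ of Markovian random operators with the
following properties.
\begin{itemize}
\item[a)] $S_{t+s}=S_t(S_s\circ\theta_t)$ for $s,t\ge0$.
\item[b)] For $f\in L^2(m)$, the map $t\mapsto S_tf$ is uniformly continuous
into $L^2(m\otimes\Prob)$.
\item[c)] For $f\in L^2(m)$, $\Ex[(S_tf)^2]\le P_t(f^2)$ $m$-a.e.
\item[d)] For $f\in L^2(m)$, $S_tf=P_tf+\int_0^tS_sDP_{t-s}f\,dW_s$.
\item[e)] For $f\in\D(A)$,
$S_tf=f+\int_0^tS_sDf\,dW_s+\int_0^tS_sAf\,ds$.
\end{itemize}
Any adapted family of random operators which satisfies c) and d), or c) and
e), is equal to $(S_t)$.
\end{theo}

We postpone c) and the Markov property to section 3. They are not used in the
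present section.

\bigskip
\noindent{\bf Proof of convergence, b) and d).} Put $J^0_t=P_t$ and
$J^n_t=S^n_t-S^{n-1}_t$. Then $J^{n+1}_tf=\int_0^tJ^n_sDP_{t-s}f\,dW_s$, so
$J^n_tf$ lies in the $n$-th chaos by (\ref{chaos}). Hence
$$\int\sum_n\Ex[(J^n_tf)^2]\,dm=\lim_n\|S^n_tf\|^2\le\|f\|^2 .$$
The orthogonal series $S_tf=\sum_nJ^n_tf$ therefore converges in both senses.
Its sum is an adapted family of contractions, and $\Ex[S_tf]=P_tf$. The bound
(\ref{mod}) passes to the limit and gives b). Dominated convergence in
(\ref{rec}), justified by (\ref{energy}), gives d). \qed

\bigskip
\noindent{\bf Proof that d) implies e).} Let $T$ be any adapted family of
contractions satisfying d), and let $f\in\D(A)$. We have
$\int_0^rP_uAf\,du=P_rf-f$, and by (\ref{energy}) this integral converges in
$\F$. Write d) for $Af$ at time $s$ and integrate over $s\in[0,t]$. The
stochastic integrands have $L^2$ norm at most $\|Af\|$, so the two integrals
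may be exchanged:
\begin{align*}
\int_0^tT_sAf\,ds
&=P_tf-f+\int_0^tT_uD(P_{t-u}f-f)\,dW_u\\
&=T_tf-f-\int_0^tT_uDf\,dW_u .
\end{align*}
This is e). \qed

\bigskip
\noindent{\bf Proof of uniqueness.} Integrating c) against $m$ shows that a
family satisfying c) consists of contractions. By the preceding step it is
enough to prove:
\begin{center}
($*$)\quad {\em every adapted family of contractions $T$ satisfying e) equals
$S$.}
\end{center}
Put $R^n_t=\Pi_n(T_t-S_t)$, so that $R^{-1}=0$, and assume $R^{n-1}=0$. By e)
and (\ref{chaos}), $R^n_tf=\int_0^tR^n_sAf\,ds$ for $f\in\D(A)$. If $f$
belongs to the spectral subspace of $A$ for an interval $[-k,0]$, iteration
gives
$$\|R^n_tf\|\le2\,\frac{(kt)^j}{j!}\,\|f\|\qquad\hbox{for every }j,$$
so $R^n_tf=0$. Such functions are dense. Thus $R^n=0$ for all $n$, and $T=S$.
\qed

\bigskip
\noindent{\bf Proof of a).} Fix $t$. Define an adapted family of contractions
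by $T_r=S_r$ for $r\le t$ and $T_{t+s}=S_t(S_s\circ\theta_t)$ for $s\ge0$.
Compose e) at time $s$ with $\theta_t$, and apply $S_t$. This operator commutes
with integrals involving only the increments after time $t$, as one sees on
step integrands. We obtain, for $f\in\D(A)$,
$$T_{t+s}f=S_tf+\int_t^{t+s}T_rDf\,dW_r+\int_t^{t+s}T_rAf\,dr .$$
Together with e) for $S_tf$, this shows that $T$ satisfies e). By ($*$),
$T=S$. \qed

\section{The Markov property.}

Fix $\la\in\,]0,1[$ and set $U_t=\sum_n\la^nJ^n_t$. This is the family built in
section 2 from $\la D$, which also satisfies (\ref{dom}). So $U$ is a family of
contractions satisfying a), b), (\ref{mod}), and d) with $\la D$ in place of
$D$.

Call $\phi\in C^2(\R)$ a {\em test function} if $\phi(0)=\phi'(0)=0$ and
$\phi''$ is $1$-Lipschitz with values in $[0,1]$. For a deterministic
$v\in L^2(m)$, put
$$\Phi(v)=\int\phi(v)\,dm,\qquad
\Delta_h\Phi(v)=\frac{\Ex[\Phi(U_hv)]-\Phi(v)}{h}.$$
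Since $|\phi'(r)|\le|r|$, the functional $V\mapsto\Ex[\Phi(V)]$ is continuous
on $L^2(m\otimes\Prob)$. In particular, for $f\in L^2(m)$, the function
$g(s)=\Ex[\Phi(U_sf)]$ is continuous. By a),
$U_{h+s}f=U_h(U_sf\circ\theta_h)$, where $U_sf\circ\theta_h$ is independent of
$\Gr_h$ and has the law of $U_sf$. Hence
$g(s+h)-g(s)=h\,\Ex[\Delta_h\Phi(U_sf)]$. The integral of the left side over
$[0,t]$ is $\int_t^{t+h}g-\int_0^hg$, and so
\begin{equation}\label{dynkin}
\Ex[\Phi(U_tf)]-\Phi(f)
=\lim_{h\downarrow0}\int_0^t\Ex[\Delta_h\Phi(U_sf)]\,ds .
\end{equation}
Here we take a version of $U_sf$ which is jointly measurable in $(s,\omega)$.
We shall use (\ref{dynkin}) twice.

\begin{lem}\label{finite}
For $f\in L^2(m)$ and $t\geq0$,
$\displaystyle\int_0^t\Ex[\E(U_sf)]\,ds\le\frac{\|f\|^2}{2(1-\la^2)}$.
\end{lem}

\pf By d) and (\ref{energy}),
$\|U_hv\|^2\le\|P_hv\|^2+\la^2(\|v\|^2-\|P_hv\|^2)$. For $\phi(r)=r^2/2$ this
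reads $-\Delta_h\Phi(v)\ge(1-\la^2)\,\E_{2h}(v)$. Insert this in
(\ref{dynkin}) and use monotone convergence. \qed

\begin{lem}\label{taylor}
For every test function $\phi$ and every $v\in\F$, we have
$|\Delta_h\Phi(v)|\le2\E(v)$ and
$$\lim_{h\downarrow0}\Delta_h\Phi(v)
=-\frac12\int\phi''(v)\big(\G(v,v)-\la^2|Dv|_H^2\big)\,dm\ \le\ 0 .$$
\end{lem}

\pf Put $Z_h=U_hv-v$ and $G_h=\la\int_0^hDv\,dW_s$. By (\ref{mod}) and
(\ref{dom}), both have squared norm at most $2h\,\E(v)$. At almost every point
$x$, the variable $G_h(x)$ has the law of $\sqrt h\,\sigma(x)\xi$, where
$\sigma=\la|Dv|_H\in L^2(m)$ and $\xi$ is standard normal. By d),
$$Z_h-G_h=P_hv-v+\la\int_0^h(U_sDP_{h-s}v-Dv)\,dW_s .$$
The norm of the integrand is at most $\|D(P_{h-s}v-v)\|+\|U_sDv-Dv\|$. By
(\ref{small}) and b), it tends to $0$ with $h$, uniformly in $s\le h$. Using
(\ref{small}) once more,
\begin{equation}\label{gauss}
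\|Z_h-G_h\|^2=o(h).
\end{equation}

Now expand $\phi(v+Z_h)$ around $v$. Since $\Ex[Z_h]=P_hv-v$,
\begin{equation}\label{exp}
\Delta_h\Phi(v)=-\E_h(\phi'(v),v)
+\frac1h\,\Ex\int\Big(\frac12\phi''(v)Z_h^2+r_h\Big)\,dm ,
\end{equation}
where $|r_h|\le\rho(Z_h)$ with $\rho(z)=z^2\wedge|z|^3$. The last integrand
lies between $0$ and $Z_h^2/2$, because $0\le\phi''\le1$. Also
$|\E_h(\phi'(v),v)|\le\E(v)$, by the Cauchy--Schwarz inequality, $\E_h\le\E$
and (\ref{chain}). This gives the bound $2\E(v)$.

We pass to the limit in each term of (\ref{exp}). By (\ref{chain}),
$$\E_h(\phi'(v),v)\to\E(\phi'(v),v)=\frac12\int\phi''(v)\,\G(v,v)\,dm .$$
By (\ref{gauss}),
$\Ex\int|Z_h^2-G_h^2|\,dm\le\|Z_h-G_h\|\,\|Z_h+G_h\|=o(h)$, so
$$\frac1h\,\Ex\int\phi''(v)Z_h^2\,dm\to\int\phi''(v)\,\sigma^2\,dm .$$
For the remainder, note that $\rho(z)\le8\rho(y)+4(z-y)^2$ for all real $y$
and $z$, since either $|z|\le2|y|$ or $|z|\le2|z-y|$. By (\ref{gauss}) and
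dominated convergence,
$$\frac1h\,\Ex\int\rho(Z_h)\,dm
\le8\int\Ex\big[\sigma^2\xi^2\,(1\wedge\sqrt h\,\sigma|\xi|)\big]\,dm+o(1)
\to0 .$$
This proves the formula for the limit. Its sign follows from (\ref{dom}).
\qed

\begin{prop}\label{convex}
For every test function $\phi$, every $f\in L^2(m)$ and every $t\ge0$,
$$\Ex\int\phi(S_tf)\,dm\le\int\phi(f)\,dm .$$
\end{prop}

\pf By Lemma \ref{finite}, $\E(U_sf)$ is integrable on $[0,t]\times\Omega$. In
particular $U_sf\in\F$ for almost every $(s,\omega)$. Lemma \ref{taylor} then
allows dominated convergence in (\ref{dynkin}), and yields
$\Ex[\Phi(U_tf)]\le\Phi(f)$. Finally,
$\|U_tf-S_tf\|^2=\sum_n(1-\la^n)^2\|J^n_tf\|^2$ tends to $0$ as
$\la\uparrow1$. \qed

\bigskip
\noindent{\bf Proof that $S_t$ is Markovian.} Let $c\ge0$, and take the test
function with $\phi''(r)=(r-c)^+\wedge1$. It is zero on $]-\infty,c]$ and
positive elsewhere. Proposition \ref{convex} gives, for $f\in L^2(m)$,
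\begin{equation}\label{max}
f\le c\quad m\hbox{-a.e.}\qquad\Longrightarrow\qquad
S_tf\le c\quad m\otimes\Prob\hbox{-a.e.}
\end{equation}
The case $c=0$ shows that $S_t$ preserves positivity. If $g_n\in L^2(m)$ and
$0\le g_n\uparrow1$, the case $c=1$ shows that $S_tg_n$ increases to a limit
which is at most $1$. The expectation of this limit is $\lim_nP_tg_n=1$, so
the limit equals $1$ a.e. \qed

\bigskip
\noindent{\bf Proof of c).} Let $f\in L^2(m)$ be bounded. For rational $a$, the
function $2af-f^2$ is in $L^2(m)$ and is at most $a^2$. By (\ref{max}),
$2aS_tf-a^2\le S_t(f^2)$ a.e. The supremum over $a$ gives
$(S_tf)^2\le S_t(f^2)$, and taking expectations gives c). For general $f$,
apply this to $f_n=(f\wedge n)\vee(-n)$. We have $P_t(f_n^2)\le P_t(f^2)$, and
$\Ex[(S_tf_n)^2]\to\Ex[(S_tf)^2]$ in $L^1(m)$. This completes the proof of
Theorem \ref{main}. \qed

\begin{rk}\rm
The partial sum $S^n_tf(x)$ is an orthogonal projection of $S_tf(x)$ in
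$L^2(\Prob)$. Hence c) also gives $\Ex[(S^n_tf)^2]\le P_t(f^2)$, which is the
bound of \cite[Proposition 3.1]{lr}.
\end{rk}

\begin{rk}\rm
Extend $S_t$ to nonnegative functions by monotone limits. Then
$B\mapsto S_t1_B$ is countably additive a.e., with total mass $1$. As $X$ is a
standard Borel space, the usual construction of regular conditional
distributions gives a probability kernel $K_t$ such that
$S_tf(x,\omega)=\int f(y)\,K_t(x,\omega,dy)$ a.e., for each $f\in L^2(m)$.
\end{rk}

\begin{rk}\rm
In the proof of Theorem \ref{main}, the topology of $X$ and the regularity and
locality of the form enter only through (\ref{chain}). The theorem therefore
holds for any conservative symmetric Dirichlet form with a carr\'e du champ
satisfying (\ref{chain}), on a $\sigma$-finite measure space whose $L^2$ space
is separable.
\end{rk}

\begin{thebibliography}{99}

\bibitem{bh} N. Bouleau and F. Hirsch, {\em Dirichlet forms and analysis on
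Wiener space}, de Gruyter, 1991.

\bibitem{de} L. Denis, Solutions of stochastic partial differential equations
considered as Dirichlet processes, {\em Bernoulli} {\bf 10} (2004), 783--827.

\bibitem{dgp} T. D. Drivas, L. Galeati and U. Pappalettera, Anomalous
dissipation and regularization in isotropic Gaussian turbulence,
arXiv:2509.10211.

\bibitem{fot} M. Fukushima, Y. Oshima and M. Takeda, {\em Dirichlet forms and
symmetric Markov processes}, de Gruyter, 1994.

\bibitem{kr} N. V. Krylov, A relatively short proof of It\^o's formula for
SPDEs and its applications, arXiv:1208.3709.

\bibitem{kv} N. V. Krylov and A. Yu. Veretennikov, On explicit formulas for
solutions of stochastic equations, {\em Math. USSR Sbornik} {\bf 29} (1976),
239--256.

\bibitem{note} Y. Le Jan and O. Raimond, Solutions statistiques fortes des
\'equations diff\'erentielles stochastiques, {\em C. R. Acad. Sci. Paris
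S\'er. I} {\bf 327} (1998), 893--896.

\bibitem{lr} Y. Le Jan and O. Raimond, Integration of Brownian vector fields,
{\em Ann. Probab.} {\bf 30} (2002), 826--873; arXiv:math/9909147.

\bibitem{three} Y. Le Jan and O. Raimond, Three examples of Brownian flows on
$\R$, arXiv:1111.1846.

\bibitem{lot} S. V. Lototsky and B. L. Rozovskii, Wiener chaos solutions of
linear stochastic evolution equations, {\em Ann. Probab.} {\bf 34} (2006),
638--662.

\bibitem{mau} M. Maurelli, Wiener chaos and uniqueness for stochastic
transport equation, {\em C. R. Math. Acad. Sci. Paris} {\bf 349} (2011),
669--672.

\end{thebibliography}
\end{document}
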